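# A short proof of spectral convergence for kinetic Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren and Tao proved that, as $\gamma\to\infty$, the spectrum and resolvent of the generator $P_\gamma$ of kinetic Brownian motion converge to those of the Laplacian on the base. We deduce this from one exact identity, the energy inequality, and the $H^2$ elliptic estimate. The proof works on every closed Riemannian manifold and gives the optimal rate $\gamma^{-1}$ in the $L^2$ operator norm.

## 1. Introduction

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge2$, with Laplacian $\Delta_M\ge0$. On the unit tangent bundle $SM$, let $X$ be the geodesic vector field and let $\Delta_V\ge 0$ be the Laplacian of the fibres. The generator of kinetic Brownian motion is
$$
P_\gamma=\gamma^2L-\gamma X,\qquad L=\frac{\Delta_V}{n(n-1)}.
$$
It is a closed operator on the domain $D(P_\gamma)=\{u\in L^2(SM):P_\gamma u\in L^2(SM)\}$, where $P_\gamma u$ is taken in the sense of distributions.

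We normalize the Liouville measure so that each fibre has mass one. Then $L^2(M)\subset L^2(SM)$, and the orthogonal projection $\Pi$ onto $L^2(M)$ is the fibre average. Put
$$
u^\perp=u-\Pi u,\qquad R(\lambda)=(\Delta_M-\lambda)^{-1}\Pi .
$$
Thus $R(\lambda)$ is the resolvent of $\Delta_M$, extended by zero on $L^2(M)^\perp$. Unmarked norms are $L^2$ norms or $L^2$ operator norms.

**Theorem.** *Let $M$ be any closed Riemannian manifold of dimension $n\geq 2$.*

**(i)** *For every compact $K\subset\mathbb C\setminus\sigma(\Delta_M)$ there are $C,\gamma_0>0$ such that, for $\gamma\ge\gamma_0$ and $\lambda\in K$, the operator $P_\gamma-\lambda$ is invertible and*
$$
\|(P_\gamma-\lambda)^{-1}-R(\lambda)\|\le C/\gamma .
$$

**(ii)** *Let $U\subset\mathbb C$ be bounded and open. Let $\mu_1,\dots,\mu_k$ be the distinct eigenvalues of $\Delta_M$ in $\overline U$, with multiplicities $m_1,\dots,m_k$. Let $D_j$ be the open disc of radius $\delta$ about $\mu_j$. For every sufficiently small $\delta>0$ and all $\gamma\ge\gamma_0(U,\delta)$, we have*
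$$
\sigma(P_\gamma)\cap\overline U\subset D_1\cup\dots\cup D_k,
$$
*and $\sigma(P_\gamma)\cap D_j$ consists of exactly $m_j$ eigenvalues, counted with algebraic multiplicity.*

Part (ii) is the precise form of the statement that $\sigma(P_\gamma)\cap U\to\sigma(\Delta_M)\cap U$ with multiplicities. It also accounts for any eigenvalues of $\Delta_M$ on $\partial U$. Section 4 shows that the algebraic and geometric multiplicities in (ii) agree for large $\gamma$.

### Previous results

Kolb, Weich and Wolf [KWW] showed that, on orientable closed surfaces of constant curvature, every eigenvalue of $\Delta_M$ is a limit of eigenvalues of $P_\gamma$.

Ren and Tao [RT1, Theorems 1 and 2] proved (ii), and the convergence in (i) without a rate, for locally symmetric spaces and some other locally homogeneous spaces. They construct a Casimir operator and solve a Grushin problem on each of its eigenspaces. Two further arguments give uniformity over the eigenspaces.

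The best previous result I know is their sequel [RT2]. It covers all closed manifolds and gives resolvent convergence from $H^s$ to $H^{s+1/4}$ at the rate $\gamma^{-1/10}$. Even the $L^2$ part of that proof uses hypoellipticity, a finite-rank absorbing potential, commutator estimates in Sobolev spaces, and a Grushin problem. Grushin problems also underlie the analogous results for Bismut's hypoelliptic Laplacian [BL, NSW].

### What is new

The main contribution is the proof in Section 3. It gives Theorems 1 and 2 of [RT1] in full, with no symmetry assumption and none of the tools just listed. It also gives the rate $\gamma^{-1}$. Section 4, which is not needed for the theorem, shows that this rate is optimal and that the eigenvalues converge at the rate $\gamma^{-2}$. To my knowledge both rates are new for general $M$. I do not reprove the Sobolev-space refinement of [RT2].

The ingredients are familiar in kinetic theory. Formula (4) below uses the classical perturbed test function [PSV], and its adjoint is the moment method for diffusion limits (see [BP, §3]). Bounding operators such as $R(\lambda)X$ and $R(\lambda)X^2$ by elliptic regularity is a step in the hypocoercivity method of Dolbeault, Mouhot and Schmeiser [DMS]; see also [BFLS]. The observation here is that these ingredients already give norm resolvent convergence.

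## 2. Preliminaries

Besides Liouville's theorem and the spectrum of the round sphere, we use two textbook facts.

* **Elliptic theory.** A nonnegative symmetric second-order elliptic differential operator $A$ on a closed manifold is self-adjoint on $H^2$, with discrete spectrum and smooth eigenfunctions. If $u,Au\in L^2$, then $u\in H^2$ and $\|u\|_{H^2}\le C(\|Au\|+\|u\|)$.

* **Riesz projections** [K, III.§6.4–6.5]. If $P$ is closed and the boundary of a disc $D$ misses $\sigma(P)$, then $-\frac1{2\pi i}\oint_{\partial D}(P-\lambda)^{-1}d\lambda$ is a projection. If its rank $m$ is finite, then $\sigma(P)\cap D$ consists of $m$ eigenvalues counted with algebraic multiplicity. The range is then the sum of their generalized eigenspaces.

By Liouville's theorem, $X$ is formally skew-adjoint, while $L$ is formally self-adjoint. Hence the formal adjoint of $P_\gamma$ is $P_{-\gamma}$. For this reason we allow both signs of $\gamma\ne0$.

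The first nonzero eigenvalue of the Laplacian on $S^{n-1}$ is $n-1$, and its eigenfunctions are the linear functions. So for $u\in C^\infty(SM)$ we have the energy inequality
$$
\frac{\gamma^2}{n}\|u^\perp\|^2\le\gamma^2\langle Lu,u\rangle=\operatorname{Re}\langle P_\gamma u,u\rangle\le\|P_\gamma u\|\,\|u\|. \tag{1}
$$

Differentiating $\phi\in C^\infty(M)$ along geodesics gives
$$
X\phi(x,v)=d\phi_x(v),\qquad X^2\phi(x,v)=\operatorname{Hess}_x\phi(v,v).
$$
The first expression is linear in $v$. The second is a quadratic form, so its average over the unit sphere is its trace divided by $n$. Therefore (compare [RT1, §3.2])
$$
L\phi=0,\qquad LX\phi=\tfrac1nX\phi,\qquad -n\,\Pi X^2\phi=\Delta_M\phi . \tag{2}
$$

We also need a routine density statement for fixed $\gamma$. It is known [KWW, Proposition 2.1]. For completeness we include a proof by Friedrichs regularization, in the spirit of a remark in [RT2, §2.2].

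**Lemma.** *The space $C^\infty(SM)$ is dense in $D(P_\gamma)$ for the graph norm.*

*Proof.* Cover $M$ by finitely many coordinate patches $O_a$ with orthonormal frames. Choose real functions $\chi_a\in C_c^\infty(O_a)$ with no common zero. In the trivialization $SM|_{O_a}=O_a\times S^{n-1}$, the operator $L$ acts on the second factor and is independent of $x$. It therefore commutes with the vector fields $Y_{aj}=\chi_a\partial_{x_j}$ and with their formal adjoints. So
$$
A=L+\sum_{a,j} Y_{aj}^*Y_{aj}
$$
is a nonnegative elliptic operator on $SM$ that commutes with $L$. The contractions $T_\varepsilon=(1+\varepsilon A)^{-1}$ tend strongly to the identity as $\varepsilon\downarrow0$.

Let $u\in D(P_\gamma)$ and put $u_\varepsilon=T_\varepsilon u\in H^2$. Commuting $1+\varepsilon A$ with $P_\gamma$ gives
$$
P_\gamma u_\varepsilon=T_\varepsilon\big(P_\gamma u-\gamma\varepsilon[A,X]u_\varepsilon\big).
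$$
Since $[A,X]$ has order at most two and $\varepsilon Au_\varepsilon=u-u_\varepsilon$, the elliptic estimate gives
$$
\|\varepsilon[A,X]u_\varepsilon\|\le C\big(\|u-u_\varepsilon\|+\varepsilon\|u\|\big)\longrightarrow0 .
$$
Thus $u_\varepsilon\to u$ in the graph norm. Finally, $C^\infty$ is dense in $H^2$, whose norm dominates the graph norm. ∎

## 3. Proof of the theorem

Enlarge $K$ so that it is invariant under complex conjugation. In Steps 1 and 2, $\lambda$ lies in $K$, and constants depend only on $M$ and $K$.

**Step 1: an identity and an estimate.** By the elliptic estimate on $M$, the operator $R(\bar\lambda):L^2(SM)\to H^2(M)$ is bounded uniformly for $\lambda\in K$. So $X^jR(\bar\lambda)$ is uniformly bounded on $L^2(SM)$ for $j=0,1,2$. Taking adjoints,
$$
\|R(\lambda)X^jw\|\le C\|w\|,\qquad w\in C^\infty(SM),\quad j=0,1,2. \tag{3}
$$

For $\phi\in C^\infty(M)$, the first two formulas in (2) give
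$$
P_{-\gamma}\Big(\phi-\frac n\gamma X\phi\Big)=\gamma X\phi-\gamma X\phi-nX^2\phi=-nX^2\phi. \tag{4}
$$
Pair this with $u\in C^\infty(SM)$ and integrate by parts. Since $\phi$ is arbitrary, we get
$$
\Pi P_\gamma u+\frac n\gamma\,\Pi XP_\gamma u=-n\,\Pi X^2u=\Delta_M\Pi u-n\,\Pi X^2u^\perp ,
$$
where the last equality uses the third formula in (2). Subtract $\lambda\Pi u$ from both sides and apply $(\Delta_M-\lambda)^{-1}$. With $f=(P_\gamma-\lambda)u$, the result is
$$
\boxed{\;u-R(\lambda)f=u^\perp+n\,R(\lambda)X^2u^\perp+\frac n\gamma\,R(\lambda)XP_\gamma u .\;} \tag{5}
$$

By (3), the right side has norm at most $C(\|u^\perp\|+|\gamma|^{-1}\|P_\gamma u\|)$. By (1), $\|u^\perp\|\le\sqrt n\,|\gamma|^{-1}(\|u\|+\|P_\gamma u\|)$. Since $P_\gamma u=f+\lambda u$, we conclude that
$$
\|u-R(\lambda)f\|\le\frac{C_1}{|\gamma|}\big(\|u\|+\|f\|\big). \tag{6}
$$
By the Lemma, (6) holds for all $u\in D(P_\gamma)$.

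**Step 2: the resolvent.** Let $|\gamma|\ge2C_1$. Then (6) gives $\|u\|\le\|R(\lambda)f\|+\frac12\|u\|+\frac12\|f\|$, and hence
$$
\|u\|\le C_2\|(P_\gamma-\lambda)u\|,\qquad u\in D(P_\gamma). \tag{7}
$$
So the closed operator $P_\gamma-\lambda$ is injective and has closed range.

If $w$ is orthogonal to the range, then $(P_{-\gamma}-\bar\lambda)w=0$ in distributions. In particular $w\in D(P_{-\gamma})$, and (7) for the pair $(-\gamma,\bar\lambda)$ gives $w=0$. Thus $P_\gamma-\lambda$ is invertible. Inserting (7) into (6) gives
$$
\|(P_\gamma-\lambda)^{-1}-R(\lambda)\|\le \frac{C_1(C_2+1)}{|\gamma|},
$$
which proves (i).

**Step 3: the spectrum.** Take $\delta$ so small that the closed discs $\overline{D_j}$ are disjoint and $\overline{D_j}\cap\sigma(\Delta_M)=\{\mu_j\}$. Apply (i) to the compact set
$$
K=\Big(\overline U\setminus\bigcup_jD_j\Big)\cup\bigcup_j\partial D_j .
$$
For large $\gamma$ this set misses $\sigma(P_\gamma)$, which gives the inclusion in (ii). Now fix $j$ and put
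$$
E_\gamma=-\frac1{2\pi i}\oint_{\partial D_j}(P_\gamma-\lambda)^{-1}d\lambda,\qquad
E=-\frac1{2\pi i}\oint_{\partial D_j}R(\lambda)\,d\lambda .
$$
Here $E$ is the orthogonal projection onto $\ker(\Delta_M-\mu_j)\subset L^2(M)$. By (i),
$$
\|E_\gamma-E\|\le C/\gamma. \tag{8}
$$
Two projections at distance less than one have the same rank, because each is injective on the range of the other. So $E_\gamma$ has rank $m_j$ for large $\gamma$. This proves (ii). ∎

**Remark.** The difficulty in this problem is that $X$ is not bounded relative to $\Delta_V$. Perturbation theory is therefore not uniform in the horizontal frequency, and [RT1, RT2] treat high frequencies separately. In (5), every $X$ is absorbed by $R(\lambda)$, which gains two derivatives. This handles all frequencies at once.

## 4. Complements

**Proposition.**

**(a)** *The rate in (i) is optimal. For every $M$ and every $\lambda\notin\sigma(\Delta_M)$,*
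$$
\liminf_{\gamma\to\infty}\ \gamma\,\|(P_\gamma-\lambda)^{-1}-R(\lambda)\|>0 .
$$

**(b)** *For large $\gamma$, the eigenvalues of $P_\gamma$ in $D_j$ are real and semisimple.*

**(c)** *These eigenvalues equal $\mu_j+O(\gamma^{-2})$.*

*Proof.* Inner products are linear in the first argument.

(a) Choose $\phi$ with $\Delta_M\phi=\mu\phi$, $\mu>0$ and $\|\phi\|=1$. Write
$$
(P_\gamma-\lambda)^{-1}\phi=\frac{\phi}{\mu-\lambda}+w,
$$
so that $w=\big((P_\gamma-\lambda)^{-1}-R(\lambda)\big)\phi$. Apply $P_\gamma-\lambda$ and pair with $\phi$. Since $P_{-\gamma}\phi=\gamma X\phi$ is orthogonal to $\phi$, we get
$$
\frac{\mu}{\mu-\lambda}=\gamma\langle w,X\phi\rangle-\lambda\langle w,\phi\rangle .
$$
The left side is a nonzero constant and the right side is $O(\gamma\|w\|)$. Hence $\|w\|\ge c/\gamma$ for some $c>0$.

(b) We use the velocity-reversal argument familiar from Kramers–Fokker–Planck operators [HHS]. Let $Ju(x,v)=u(x,-v)$. Then $JX=-XJ$ and $JL=LJ$, so $JP_\gamma=P_{-\gamma}J$. It follows that $P_\gamma$ is symmetric for the Hermitian form $\langle Ju,w\rangle$. This holds first on smooth functions, and then on $D(P_\gamma)$ by the Lemma.

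For $u\in\operatorname{ran}E_\gamma$, estimate (8) gives
$$
\|u^\perp\|\le\|u-Eu\|\le C\|u\|/\gamma. \tag{9}
$$
Also $\langle Ju,u\rangle\ge\|u\|^2-2\|u^\perp\|^2$. So for large $\gamma$ the form is an inner product on the finite-dimensional invariant space $\operatorname{ran}E_\gamma$. The restriction of $P_\gamma$ is self-adjoint for this inner product, which proves (b).

(c) Let $P_\gamma u=\lambda u$ with $\lambda\in D_j$ and $\|u\|=1$. Put $\phi=Eu$. Then $\phi$ lies in the unit ball of a fixed finite-dimensional space of smooth functions, and $\langle u,\phi\rangle=\|\phi\|^2\to1$ by (9).

The function $q=X^2\phi+\mu_j\phi/n$ is a trace-free quadratic form on each fibre. It is therefore a spherical harmonic of degree two, and $Lq=\frac2{n-1}q$. Test the eigenvalue equation against $\phi-n\gamma^{-1}X\phi$, using (4), and then against $q$. This gives
$$
(\lambda-\mu_j)\|\phi\|^2=\frac{n\lambda}{\gamma}\langle u,X\phi\rangle-n\langle u,q\rangle,
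\qquad
\Big(\lambda-\frac{2\gamma^2}{n-1}\Big)\langle u,q\rangle=\gamma\langle u,Xq\rangle .
$$
Both $X\phi$ and $Xq$ are odd in $v$, so they have zero fibre average. By (9), their pairings with $u$ are $O(\gamma^{-1})$. The second equation now gives $\langle u,q\rangle=O(\gamma^{-2})$, and the first gives $\lambda-\mu_j=O(\gamma^{-2})$. ∎
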